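\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\TopSt}{\mathfrak{TopSt}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Classifying spaces of topological stacks as spaces of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Noohi's theorem that every topological stack has an
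atlas which is a universal weak equivalence. The atlas is the space that
represents \v{C}ech cocycles on countable open covers, and the proof rests on
one explicit homotopy. It uses no barycentric coordinates, geometric
realization, quotient topology or partition of unity. The same construction
gives compatible atlases for every small diagram of topological stacks.
\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}

Orbifolds, quotients by group actions and leaf spaces of foliations can all be
regarded as topological stacks. To apply algebraic topology to such a stack
$\X$, one wants a space which maps to $\X$ and carries the same homotopical
information. Following Noohi \cite{Noohi}, call a morphism
$\varphi\colon\Theta\to\X$ from a topological space a {\em universal weak
equivalence} if $\varphi_T\colon T\times_{\X}\Theta\to T$ is a weak homotopy
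equivalence for every space $T$ over $\X$. In that case $(\Theta,\varphi)$ is a
{\em classifying space} for $\X$.

The purpose of this note is to give a simpler proof of the basic existence
theorem (\cite{Noohi}, Theorems 1.1 and 6.3).

\begin{thm}[Noohi]\label{T:1}
For any topological stack $\X$ there is an atlas
$\varphi\colon\Theta(\X)\to\X$ which is locally shrinkable and is a universal
weak equivalence.
\end{thm}

Nothing is assumed about the topological groupoid that presents $\X$.
Shrinkability is meant in Dold's sense (Definition \ref{D:shrinkable}); see
\S\ref{A:strong} for why this is the only possible reading.

We take for $\Theta(\X)$ the space whose $W$-valued points are the cocycles on
open covers $(U_i)_{i\in\N}$ of $W$, with values in a groupoid presenting $\X$.
A point of $T\times_{\X}\Theta(\X)$ is then a sequence of lifts of a point of
$T$ to the object space of the groupoid. Some terms of the sequence, but not
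all, may be undefined. A term can be changed continuously into any other by
leaving it undefined for an instant. Making this change in the $i$-th term at
time $1/i$ gives the only homotopy that we need.

The construction is natural in the presentation, which leads to a version for
diagrams.

\begin{thm}\label{T:2}
For every small category $\sfD$ and every diagram $P\colon\sfD\to\TopSt$ there
are a functor $Q\colon\sfD\to\Top$ and a transformation $Q\Rightarrow P$ whose
components are atlases as in Theorem \ref{T:1}. Any two diagrams of spaces
which map to $P$ by universal weak equivalences are joined by a span of
objectwise weak equivalences.
\end{thm}

This contains Theorem 1.2 of \cite{Noohi}. In (\cite{Noohi}, \S12) the
components are shown to be locally shrinkable only when finitely many arrows
leave each object of $\sfD$.

Let us compare with earlier work. Noohi proves Theorem \ref{T:1} with the
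Haefliger--Milnor infinite join \cite{Milnor,Haefliger}. Ebert \cite{Ebert} and
Carchedi \cite{Carchedi} use the fat realization of the nerve. (Roberts
\cite{Roberts} obtains homotopy types from the ordinary realization, for
well-pointed presentations and numerable covers.) The proofs of Noohi and Ebert
have three steps. One builds a universal bundle out of simplices and checks
that it is locally trivial. One contracts its total space over the space of
objects. Finally, one patches with a partition of unity, either through Dold's
local-to-global theorem \cite{Dold} or, in \cite{Ebert}, by an induction over
the nerve of a cover. In the present proof the first step reduces to the
descent axiom. The other two are both carried out by formula \eqref{E:H}, which
is already global on any compact base.

Several ingredients are old. The space $Y_\bot$ below is the non-Hausdorff
cone, and paths that jump through a closed point are familiar from finite
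spaces \cite{McCord}. Our space can be viewed as Milnor's with the weights
forgotten and with infinitely many terms allowed. Enlarged joins of groups go
back to Gelfand--Fuks and Segal; see Khan \cite{Khan}. Covering a generalized
space by a space of partial enumerations is a method of topos theory
\cite{JM,BM}. What is new here, to our knowledge, is the proof of Theorem
\ref{T:1} by means of the space of cocycles and the homotopy \eqref{E:H}.

Theorem \ref{T:1} is proved in \S\S\ref{S:Cocycles}--\ref{S:Stack} and Theorem
\ref{T:2} in \S\ref{S:Functorial}. No result of \cite{Noohi} is used. Our atlas
is not Hausdorff, and the theorem does not require it to be. In
\S\ref{S:Metrizable} we show that putting weights back makes it Hausdorff, or
metrizable, whenever the groupoid is.

\tableofcontents

% ----------------------------------------------------------------
\section{Notation and conventions}\label{S:Notation}

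As in \cite{Noohi}, stacks are taken over the category $\Top$ of all
topological spaces, with open covers. We put $\N=\{1,2,\dots\}$. Members of a
cover may be empty or repeated. Arrows in a groupoid are composed from left to
right, by juxtaposition. Numbered references to \cite{Noohi} follow the arXiv
version.

A {\em topological stack} $\X$ is, up to equivalence, the quotient stack of a
topological groupoid $\bbX=[s,t\colon R\rightrightarrows X]$. This means that
there is a morphism $p\colon X\to\X$ with the following two properties.
\begin{itemize}
\item[$\mathbf{Q1.}$] $X\times_{\X}X=R$ as groupoids over $X$. Thus, for
$a,b\colon W\to X$, the isomorphisms $p\circ a\to p\circ b$ in $\X(W)$ are the
maps $\gamma\colon W\to R$ with $s\circ\gamma=a$ and $t\circ\gamma=b$.
\item[$\mathbf{Q2.}$] $p$ is an {\em epimorphism}: every morphism from a space
to $\X$ lifts to $X$, up to isomorphism, over the members of some open cover.
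\end{itemize}
If $S$ and $T$ are spaces over $\X$, then $S\times_{\X}T$ is a space
(\cite{Foundations}, Corollary 7.3). Indeed, over open subsets $U\subseteq S$
and $V\subseteq T$ which lift to $X$ it is $U\times_XR\times_XV$, and these
open pieces glue. An {\em atlas} for $\X$ is an epimorphism from a space.

For a space $Y$, let $Y_\bot=Y\sqcup\{\bot\}$. Its open sets are the open
subsets of $Y$ and $Y_\bot$ itself. A continuous map $W\to Y_\bot$ is the same
thing as a continuous map to $Y$ from an open subset of $W$. We read $\bot$ as
``undefined''.

% ----------------------------------------------------------------
\section{The space of cocycles of a topological groupoid}\label{S:Cocycles}

In this section we construct the atlas and compute its base extensions. Fix
$\bbX$ and $p\colon X\to\X$ as above.

\subsection{Construction of the space of cocycles}

\begin{defn}\label{D:cocycles}
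The {\bf space of cocycles} $C\bbX$ is the following subspace of the product
$(R_\bot)^{\N\times\N}$. A matrix $(\gamma_{ij})$ lies in $C\bbX$ if there is a
nonempty set $S\subseteq\N$ such that $\gamma_{ij}\neq\bot$ exactly for
$i,j\in S$, and
\[
\gamma_{ij}\gamma_{jk}=\gamma_{ik}\qquad\text{for all }i,j,k\in S.
\]
(In particular, the arrows on the left must be composable.)
\end{defn}

So a continuous map $W\to C\bbX$ is precisely an open cover $(U_i)_{i\in\N}$ of
$W$ with a cocycle of continuous maps $\gamma_{ij}\colon U_i\cap U_j\to R$.
Here $U_i$ is the set where $\gamma_{ii}$ is defined.

A {\em trivialization} of an object $x\in\X(W)$ consists of an open cover
$(U_i)_{i\in\N}$ of $W$, maps $a_i\colon U_i\to X$, and isomorphisms
$\alpha_i\colon x|_{U_i}\to p\circ a_i$. Let $\cC(W)$ be the groupoid of
trivialized objects. Its arrows are the isomorphisms in $\X(W)$ that carry one
trivialization to the other, with the same $U_i$ and $a_i$.

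\begin{lem}\label{L:descent}
The rule $\gamma_{ij}=\alpha_i^{-1}\alpha_j$ defines an equivalence
$\cC\to C\bbX$.
\end{lem}

\begin{proof}
The rule makes sense by ($\mathbf{Q1}$). It is natural in $W$ and takes the
same value on isomorphic objects. A cocycle is a descent datum for the objects
$p\circ a_i$, where $a_i=s\circ\gamma_{ii}$. Since $\X$ is a stack, it comes
from a trivialized object. If $(x,\alpha_i)$ and $(x',\beta_i)$ have the same
cocycle, then the $\alpha_i\beta_i^{-1}$ agree on overlaps. They glue to the
unique isomorphism $x\to x'$ that respects the trivializations.
\end{proof}

We define $\varphi\colon C\bbX\simeq\cC\to\X$ by forgetting the trivialization.

\subsection{Base extensions}

\begin{defn}
For a continuous map $q\colon Y\to T$, let
$E(q)\subseteq T\times(Y_\bot)^{\N}$ be the subspace of those
$(b;y_1,y_2,\dots)$ for which every $y_i$ lies in $q^{-1}(b)\cup\{\bot\}$ and
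some $y_i$ is different from $\bot$. Let $\pi\colon E(q)\to T$ be the
projection.
\end{defn}

\begin{lem}\label{L:base}
Let $x\colon T\to\X$ be a morphism from a space, and let
$q\colon Y=T\times_{\X}X\to T$ be the base extension of $p$. Then
$T\times_{\X}C\bbX\cong E(q)$ over $T$.
\end{lem}

\begin{proof}
By Lemma \ref{L:descent}, a map $W\to T\times_{\X}C\bbX$ is a map
$g\colon W\to T$ together with a trivialization $(U_i,a_i,\alpha_i)$ of
$x\circ g$. By the definition of $Y$, a pair $(a_i,\alpha_i)$ is a lift
$U_i\to Y$ of $g|_{U_i}$. A map $g$ together with a sequence of such lifts,
whose open domains cover $W$, is a map $W\to E(q)$. These identifications are
natural in $W$, so Yoneda's lemma applies.
\end{proof}

% ----------------------------------------------------------------
\section{Shrinkable maps}\label{S:Shrinkable}

\begin{defn}[\cite{Dold}, \S1.5]\label{D:shrinkable}
A continuous map $f\colon E\to T$ is {\bf shrinkable} if it has a section
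$\sigma$ such that $\sigma\circ f$ is homotopic to $\id_E$ through maps over
$T$. It is {\bf locally shrinkable} if it is shrinkable over each member of
some open cover of $T$. A morphism from a space to $\X$ is locally shrinkable
if all its base extensions to spaces are.
\end{defn}

The next lemma is the heart of the proof.

\begin{lem}\label{L:shrink}
If $q\colon Y\to T$ has a section over each member of a finite or countable
open cover of $T$, then $\pi\colon E(q)\to T$ is shrinkable.
\end{lem}

\begin{proof}
List the given sections as $\sigma_1,\sigma_2,\ldots\colon T\to Y_\bot$,
repeating each of them infinitely often. Then
$\sigma(b)=(b;\sigma_1(b),\sigma_2(b),\dots)$ is a section of $\pi$. For
$\tau\in[0,2]$ put
\begin{equation}\label{E:H}
H_\tau(b;y_1,y_2,\dots)=(b;z_1,z_2,\dots),\qquad
z_i=\begin{cases}
y_i&\text{if }\tau<1/i,\\
\bot&\text{if }\tau=1/i,\\
\sigma_i(b)&\text{if }\tau>1/i.
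\end{cases}
\end{equation}
We have $H_0=\id$ and $H_2=\sigma\circ\pi$. For $\tau>0$ there is an
$i>1/\tau$ with $\sigma_i(b)\neq\bot$, because of the repetitions. So every
$H_\tau$ maps $E(q)$ to itself, over $T$. Finally, the preimage under $z_i$ of
an open set $V\subseteq Y$ is
\[
\{\tau<1/i,\ y_i\in V\}\ \cup\ \{\tau>1/i,\ \sigma_i(b)\in V\},
\]
which is open in $[0,2]\times E(q)$. Thus all coordinates of $H$ are
continuous. Since $E(q)$ is a subspace of a product, $H$ is continuous.
\end{proof}

We also need a standard test for weak equivalences.

\begin{lem}\label{L:weak}
Let $f\colon E\to T$ be continuous. Suppose that $g^*E\to K$ is a homotopy
equivalence for every map $g\colon K\to T$ from a sphere or a closed disk. Then
$f$ is a weak equivalence.
\end{lem}

\begin{proof}
The case $K=D^0$ shows that $f$ is surjective. Let $u\colon S^n\to E$,
$n\geq0$, be such that $f\circ u$ extends to $g\colon D^{n+1}\to T$. Then $u$
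factors through the contractible space $g^*E$, so it is null-homotopic. Hence
$f$ is bijective on $\pi_0$ and injective on all homotopy groups. Now let
$e\in E$ and $g\colon(S^n,*)\to(T,f(e))$. The class of $\id_{S^n}$ lifts to
$\pi_n(g^*E,(*,e))$, and the image of this lift in $\pi_n(E,e)$ maps to $[g]$.
\end{proof}

% ----------------------------------------------------------------
\section{Classifying space of a topological stack}\label{S:Stack}

We can now prove Theorem \ref{T:1}, with $\Theta(\X)=C\bbX$.

\begin{thm}\label{T:main}
Let $\bbX$ be any presentation of a topological stack $\X$. Then
$\varphi\colon C\bbX\to\X$ is a locally shrinkable atlas and a universal weak
equivalence.
\end{thm}

\begin{proof}
Lemmas \ref{L:base} and \ref{L:shrink} show that $\varphi_K$ is shrinkable for
every space $K$ over $\X$ which is covered by at most countably many open sets
that lift to $X$.

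Let $T$ be any space over $\X$. By ($\mathbf{Q2}$), it is covered by open sets
that lift to $X$. Taking these for $K$, we see that $\varphi_T$ is locally
shrinkable. In particular $\varphi_T$ has local sections, so $\varphi$ is an
atlas. A sphere or a disk $K$ mapping to $T$ is compact, so it is covered by
finitely many open sets that lift to $X$. Hence the base extension $\varphi_K$
of $\varphi_T$ is shrinkable. By Lemma \ref{L:weak}, $\varphi_T$ is a weak
equivalence.
\end{proof}

\begin{rem}
Property ($\mathbf{Q2}$) was not used in \S\ref{S:Cocycles}. Let $\X$ be any
stack, and let $p\colon X\to\X$ be a representable morphism from a space whose
base extensions to spheres and disks have local sections. With
$R=X\times_{\X}X$, the same proof shows that $C\bbX\to\X$ is a universal weak
equivalence. This gives classifying spaces for the paratopological and
pseudotopological stacks of (\cite{Noohi}, \S9).
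\end{rem}

% ----------------------------------------------------------------
\section{Functoriality of the classifying space}\label{S:Functorial}

\subsection{The weak homotopy type}

Let $\Top_{w.e.}$ be $\Top$ with the weak equivalences inverted. The following
formal consequence of Theorem \ref{T:1}, and the use of spans to prove it, come
from (\cite{Noohi}, \S\S7--8).

\begin{cor}
Any two classifying spaces for $\X$ are weakly equivalent, and
$\X\mapsto\Theta(\X)$ extends to a functor $\TopSt\to\Top_{w.e.}$ that
identifies 2-isomorphic morphisms.
\end{cor}

\begin{proof}
The fiber product over $\X$ of two classifying spaces maps to each of them by a
weak equivalence. For $f\colon\X\to\Y$, set $\Theta(f)=\pr_2\circ\pr_1^{-1}$,
using the projections of $\Theta(\X)\times_{\Y}\Theta(\Y)$. Suppose that
$r\colon W\to\Theta(\X)$ is a weak equivalence and that
$g\colon W\to\Theta(\Y)$ satisfies $\varphi\circ g\cong f\circ\varphi\circ r$.
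Then $(r,g)$ factors through this fiber product, so $\Theta(f)=g\circ r^{-1}$.
It follows that $\Theta(f)$ depends only on the isomorphism class of $f$ and
that $\Theta(\id)=\id$. For $\X\to\Y\to\Z$, taking
$W=\Theta(\X)\times_{\Y}\Theta(\Y)\times_{\Z}\Theta(\Z)$ shows that $\Theta$
preserves composition.
\end{proof}

\subsection{Diagrams of topological stacks}

Diagrams of stacks are understood to be pseudofunctors, and transformations to
be pseudonatural. There are no nontrivial 2-morphisms between maps of spaces.
So a diagram of stacks, each of which is equivalent to a space, is equivalent
to an ordinary functor to $\Top$.

\begin{proof}[Proof of Theorem \ref{T:2}]
Choose an atlas $Z_c\to P(c)$ for each object $c$ of $\sfD$, and set
\[
X_d=\coprod_{v\colon c\to d}Z_c.
\]
Define $p_d\colon X_d\to P(d)$ on the summand $v$ as the chosen atlas followed
by $P(v)$. The summand $\id_d$ makes $p_d$ an atlas. For $u\colon d\to e$, let
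$X_u\colon X_d\to X_e$ send the summand $v$ identically onto the summand
$u\circ v$. This makes $d\mapsto X_d$ a functor. The isomorphisms
$P(u)\circ P(v)\cong P(u\circ v)$ give isomorphisms
$\epsilon_u\colon P(u)\circ p_d\to p_e\circ X_u$. By the coherence axioms for
$P$, the $\epsilon_u$ are compatible with composition and identities.

Let $\cC_d$ be the stack of objects of $P(d)$ trivialized with respect to
$p_d$. Define $\cC_d\to\cC_e$ by
\[
(x,\,U_i,\,a_i,\,\alpha_i)\longmapsto
\big(P(u)(x),\ U_i,\ X_u\circ a_i,\ P(u)(\alpha_i)\,\epsilon_u(a_i)\big).
\]
The compatibility of the $\epsilon_u$ says that the structural isomorphisms of
$P$ respect these trivializations. So the $\cC_d$ form a diagram, with a
forgetful transformation to $P$. By Lemma \ref{L:descent} this diagram is
equivalent to a functor $Q\colon\sfD\to\Top$, and Theorem \ref{T:main} applies
to each $Q(d)\to P(d)$.

If $Q'$ and $Q''$ are diagrams of spaces which map to $P$ by universal weak
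equivalences, the required span is $Q'\Leftarrow Q'\times_PQ''\Rightarrow Q''$.
\end{proof}

% ----------------------------------------------------------------
\section{Hausdorff and metrizable classifying spaces}\label{S:Metrizable}

This section is a supplement, and Theorems \ref{T:1} and \ref{T:2} do not
depend on it. Paracompact spaces are assumed to be Hausdorff. We start with a
classical device of Milnor for making a cover countable.

\begin{lem}\label{L:countable}
Let $q\colon Y\to T$ have local sections, with $T$ paracompact. Then there are
continuous functions $u_n\colon T\to[0,1]$, $n\in\N$, such that the sets
$\{u_n>0\}$ cover $T$ and $q$ has a section over each of them.
\end{lem}

\begin{proof}
Take a locally finite partition of unity $(v_\lambda)$ such that $q$ has a
section over each $\{v_\lambda>0\}$. For a finite nonempty set $S$ of indices,
let $V_S$ be the set where $v_\lambda>0$ and $v_\lambda>v_\mu$ for all
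$\lambda\in S$, $\mu\notin S$. The $V_S$ form an open cover of $T$, and $q$ has
a section over each. Different sets $S$ of the same size give disjoint $V_S$,
so $q$ has a section over $U_n=\bigcup_{|S|=n}V_S$. Let $(u_n)$ be a partition
of unity subordinate to $(U_n)$.
\end{proof}

\begin{defn}
The {\bf space of weighted cocycles} $C'\bbX\subseteq C\bbX\times[0,1]^{\N}$
consists of the pairs $(\gamma,w)$ such that $w_i>0$ exactly when
$\gamma_{ii}\neq\bot$. Let $\varphi'\colon C'\bbX\to\X$ be the projection to
$C\bbX$ followed by $\varphi$.
\end{defn}

\begin{prop}\label{P:weights}
Theorem \ref{T:main} also holds for $\varphi'$. The base extensions of
$\varphi$ and $\varphi'$ to paracompact spaces are shrinkable. If $R$ is
Hausdorff (respectively, metrizable), then so is $C'\bbX$.
\end{prop}

\begin{proof}
By Lemma \ref{L:base}, $T\times_{\X}C'\bbX$ is the subspace of
$E(q)\times[0,1]^{\N}$ where $w_i>0$ exactly when $y_i\neq\bot$. Suppose that,
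in the proof of Lemma \ref{L:shrink}, the domain of each $\sigma_i$ is
$\{u_i>0\}$ for a continuous $u_i\colon T\to[0,1]$. Give $z_i$ in \eqref{E:H}
the weight
\[
(1-i\tau)\,w_i\quad\text{for }\tau\leq1/i,\qquad\qquad
\min(1,i\tau-1)\,u_i(b)\quad\text{for }\tau\geq1/i.
\]
This weight is continuous, and it is positive exactly when $z_i\neq\bot$. It
equals $w_i$ at $\tau=0$ and $u_i(b)$ at $\tau=2$. So $\varphi'_T$ is
shrinkable, as is $\varphi_T$. Such $\sigma_i$ and $u_i$ exist if $T$ lifts to
$X$ (take $u_i=1$), and also if $T$ is paracompact (Lemma \ref{L:countable}).
Together with Lemma \ref{L:weak}, this proves the first two assertions.

Two distinct points of $C'\bbX$ either have different weights or differ in an
entry $\gamma_{ij}$ that is defined for both. So $C'\bbX$ is Hausdorff if $R$
is. If $\rho\leq1$ is a metric for $R$, consider
\[
C'\bbX\to[0,1]^{\N}\times\ell^\infty(R)^{\N\times\N},\qquad
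(\gamma,w)\mapsto\big(w,\ (w_iw_j\,\rho(\gamma_{ij},-))_{i,j}\big),
\]
where the $(i,j)$ entry is $0$ if $\gamma_{ij}=\bot$. This entry is continuous
on the open set $\{w_iw_j>0\}$ and has norm at most $w_iw_j$, so it is
continuous everywhere. That open set is the domain of $\gamma_{ij}$. On it,
$\gamma_{ij}$ is recovered continuously by dividing by $w_iw_j$, because
$r\mapsto\rho(r,-)$ is an isometric embedding. Thus $C'\bbX$ embeds in a
metrizable space.
\end{proof}

In particular we recover the homotopy type that (\cite{Noohi}, \S8.2) attaches
to a stack with a metrizable presentation.

\begin{cor}
If $\bbX$ and $\bbY$ are metrizable presentations of $\X$, then $C'\bbX$ and
$C'\bbY$ are homotopy equivalent.
\end{cor}

\begin{proof}
Both spaces are paracompact, so both projections of
$C'\bbX\times_{\X}C'\bbY$ are shrinkable.
\end{proof}

% ----------------------------------------------------------------
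\section{Appendix: Strong deformation retractions}\label{A:strong}

Definition 5.1 of \cite{Noohi} cites Dold for shrinkable maps, but its wording
asks for a fiberwise {\em strong} deformation retraction onto the section. The
definition for morphisms of stacks in the sequel (\cite{Fibrations}, \S2.4)
asks only for a fiberwise homotopy, as we do. The distinction does not enter
the statement of Theorem 1.1 of \cite{Noohi}. For local shrinkability, the
strong form cannot be achieved by any choice of atlas, as the base extension to
a point already shows.

\begin{prop}
Let $G$ be a totally disconnected topological group which is not discrete, for
example $\mathbb{Q}$, and let $\X=[*/G]$. For every morphism $B\to\X$ from a
space, $F=*\times_{\X}B$ has no strong deformation retraction onto a point.
\end{prop}

\begin{proof}
The space $F$ is a locally trivial principal $G$-bundle over $B$. Suppose that
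$H$ is a strong deformation retraction onto $e\in F$. Choose a local
trivialization $U\times G\subseteq F$ in which $e=(b,1)$. Since $H$ fixes $e$
and $[0,1]$ is compact, $e$ has an open neighborhood $N$ with
$H([0,1]\times N)\subseteq U\times G$. Every point of $N$ is therefore joined
to $e$ by a path in $U\times G$. Paths in $G$ are constant, so
$N\subseteq U\times\{1\}$. Then $\{1\}$ is open in $G$, a contradiction.
\end{proof}

\begin{rem}
The homotopy $\Psi_1$ in the proof of (\cite{Noohi}, Proposition 6.1) gives
positive weight to the coordinate $\alpha_1$ of the join even at points where
$t_1=0$, and there $\alpha_1$ is not defined. The classical contraction of the
join avoids this by first vacating coordinates, through an infinite sequence of
homotopies (\cite{tomDieck}, \S14.4). Formula \eqref{E:H} needs no such
preparation, because infinitely many terms may be present at once.
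\end{rem}

% ----------------------------------------------------------------
\end{document}
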